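\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\kk}[1]{$\mathbf{#1+#1}$}
\newcommand{\mc}{\mathcal}
\newcommand{\DEF}{\sl}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[On-Line Dimension of Posets Without \kk{k}]{Nearly Tight Bounds for the On-Line Dimension\\ of Posets Without \kk{k}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Felsner, Krawczyk, and Trotter ({\it Order}, 30(1):1--12, 2013) showed that a realizer of bounded size can be maintained on-line for posets of width $w$ that have no two incomparable chains of size $k$. Let $d(k,w)$ be the least such size. Hopkins had earlier shown that $d(2,w)$ is linear in $w$. We prove that
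\[
(w/ek)^{(k-2)w}\leq d(k,w)\leq (Ck^3w)^{(k-1)w}
\]
for all $k,w\geq3$ and an absolute constant $C$. Thus $d(k,w)=w^{\Theta(kw)}$ whenever $3\leq k\leq w^{1-\varepsilon}$. We also prove that $d(k,w)=2^{\Theta(k)}$ for each fixed $w\geq 3$, and that $2$-dimensional posets of width $w$ can require $2^{\binom w2}$ linear extensions on-line.
\end{abstract}

\section{Introduction}

The {\DEF dimension} of a poset $P$, introduced by Dushnik and Miller~\cite{DM41}, is the least number of linear extensions whose intersection is $P$. Dilworth~\cite{D50} showed that it never exceeds the width of $P$. His construction needs the whole poset in advance. In the {\em on-line} version of the problem, the elements arrive one by one, each has to be inserted at once into every linear extension, and the relative order of older elements may not be changed.

Kierstead, McNulty and Trotter~\cite{KMT84} proved that no fixed number of linear extensions suffices on-line, even for posets of width $3$. They also proved that a bound in terms of the width does hold for posets that contain no crown, a class that includes all $2$-dimensional posets. For interval orders of width $w\geq 2$, Hopkins~\cite{H81} obtained a bound of $4w-4$. Bosek, Kloch, Krawczyk and Micek~\cite{BKKM13} lowered this to $2w$ for semi-orders.

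Interval orders are the posets with no two incomparable chains of size $2$ (Fishburn~\cite{F70}). Let $d(k,w)$ denote the number of linear extensions needed on-line for posets of width at most $w$ with no two incomparable chains of size $k$. Felsner, Krawczyk and Trotter~\cite{FKT13} proved that $d(k,w)$ is finite for all $k$ and $w$. This leaves the problem of how fast it grows. For on-line chain partitioning, the step from interval orders to these posets costs only a factor of $O(k)$, as shown by Dujmovi\'c, Joret and Wood~\cite{DJW12}. One might therefore expect $d(k,w)$ to be polynomial in $w$ for fixed $k$, and we know of no earlier lower bound that excludes this.

We show that the behavior changes abruptly at $k=3$, where already $d(3,w)\geq w!$. Our main result is that, for all $k,w\geq 3$,
\[
\Big(\frac{w}{ek}\Big)^{(k-2)w}\;\leq\; d(k,w)\;\leq\;\big(2^{24}k^3w\big)^{(k-1)w}.
\]
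Hence $\log d(k,w)=\Theta(kw\log w)$ whenever $3\leq k\leq w^{1-\varepsilon}$ for a fixed $\varepsilon>0$. If $k\to\infty$ and $k=w^{o(1)}$, then $\log d(k,w)=(1+o(1))\,kw\log w$. For large $k$ we complement this with the bounds
\[
2^{kw/12}\;\leq\; d(k,w)\;\leq\; w^{O(kw\log\log w)},
\]
which also hold for all $k,w\geq3$. They give $d(k,w)=2^{\Theta(k)}$ for fixed $w$, and $\log d(k,w)=kw^{1+o(1)}$ as $w\to\infty$, uniformly in $k\geq 3$. Two smaller gaps remain. For fixed $k$, the coefficient of $w\log w$ in $\log d(k,w)$ is only located between $k-2$ and $k-1$. For $k\geq w^{1-o(1)}$, our bounds on $\log d(k,w)$ can differ by a factor of up to $O(\log w\log\log w)$.

The upper bound has two ingredients. The first is the approach of~\cite{KMT84,FKT13}, which partitions the poset on-line into chains and keeps one linear extension for each assignment of priorities to these chains. The second is an analysis of the incomparable pairs that cross a given down-set. It shows that only $O(kw)$ chains need a priority at all, and that at most $(k-1)w$ of them need an individual one. For the lower bound, an adversary repeatedly presents indistinguishable elements and selects the one that is on top in the fewest relevant extensions. The selected elements are threaded into chains, so that $k-2$ selections use up only one unit of width. The posets built in this way are $2$-dimensional. As a by-product, the on-line dimension of $2$-dimensional posets of width $w$, and hence of crown-free posets of width $w$, is at least $2^{\binom w2}$.

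\section{Definitions}

All posets are finite, and $[n]:=\{1,\dots,n\}$. The {\DEF width} of a poset is the largest size of an antichain. Two chains are {\DEF incomparable} if each element of one is incomparable with each element of the other. A poset is {\DEF without \kk{k}} if it has no two incomparable chains of size $k$. We write $\mc P(k,w)$ for the class of posets of width at most $w$ without \kk{k}. This class is closed under taking induced subposets and under reversing the order.

A set $S\subseteq P$ is a {\DEF down-set} if $x<y$ and $y\in S$ imply $x\in S$. A {\DEF linear extension} of $P$ is a linear order of its elements in which $x$ precedes $y$ whenever $x<y$ in $P$. The set $S$ is an {\DEF initial segment} of a linear extension if all elements of $S$ precede all other elements. A non-empty family of linear extensions is a {\DEF realizer} if, for every ordered pair $(x,y)$ of incomparable elements, $x$ precedes $y$ in some member of the family.

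The {\DEF on-line dimension} of a class $\mc P$ of posets is defined by a game. In each round an adversary presents a new element together with its relations to the earlier ones, so that the poset presented so far belongs to $\mc P$. An algorithm then inserts the new element into each of $\ell$ linear orders. The on-line dimension is the least $\ell$ for which some algorithm can ensure that these orders form a realizer after every round. We denote the on-line dimension of $\mc P(k,w)$ by $d(k,w)$.

Similarly, $m(k,w)$ denotes the least $m$ for which some algorithm can irrevocably assign each arriving element of a poset in $\mc P(k,w)$ to one of $m$ chains. For $k\geq2$, an antichain shows that $m(k,w)\geq w$. We use two known upper bounds. The First-Fit algorithm gives
\begin{equation}\label{eq:FF}
m(k,w)\leq 8(2k-3)w\qquad\text{for }k\geq2,
\end{equation}
by a theorem of Dujmovi\'c, Joret and Wood~\cite{DJW12}. Bosek and Krawczyk~\cite{BK21} gave an on-line algorithm that partitions every poset of width $w$ into $w^{O(\log\log w)}$ chains. Thus, uniformly in $k$,
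\begin{equation}\label{eq:BK}
m(k,w)\leq w^{O(\log\log w)}.
\end{equation}

Let $P\in\mc P(k,w)$, let $S$ be a down-set of $P$, and let $T:=P-S$. The {\DEF depth} of $a\in S$ is the largest size of a chain in $S$ whose least element is $a$. The {\DEF depth} of $b\in T$ is the largest size of a chain in $T$ whose greatest element is $b$. An element is {\DEF shallow} if its depth is at most $k-1$. An element of $S$ is {\DEF long} if it is incomparable with some element of $T$ of depth at least $2k-1$. Likewise, an element of $T$ is {\DEF long} if it is incomparable with some element of $S$ of depth at least $2k-1$. These notions are preserved when the order is reversed and $S$ and $T$ are exchanged.

\section{Proofs}

\subsection{Down-sets in posets without \kk{k}}

The following lemma is extracted from the proof of Claim~3.2 in~\cite{DJW12}. We include the argument because the statement there is different.

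\begin{lemma}\label{lem:cycle}
Let $k\geq2$ and let $P$ be a poset without \kk{k}. For each $t\in[p]$, let $a_t$ and $b_t$ be the least and greatest elements of a chain of size at least $2k-2$ in $P$. Then $a_t\leq b_{t+1}$ for some $t\in[p]$, where $b_{p+1}:=b_1$.
\end{lemma}

\begin{proof}
Suppose not. For each $t$, fix a chain $a_t=z_{t,1}<\dots<z_{t,2k-2}=b_t$, and let $u:=z_{1,k}$. We prove by induction that $z_{t,k-1}<u$ for all $t\in[p]$. This is clear for $t=1$. If it holds for some $t<p$, then
\[
A:=\{z_{t,1},\dots,z_{t,k-1},u\}\quad\text{and}\quad B:=\{z_{t+1,k-1},\dots,z_{t+1,2k-2}\}
\]
are chains of size $k$. So some $\alpha\in A$ and $\beta\in B$ are equal or comparable. If $\alpha\leq\beta$ then $a_t\leq b_{t+1}$, which we have excluded. Hence $z_{t+1,k-1}\leq\beta<\alpha\leq u$, completing the induction. It follows that $a_p\leq z_{p,k-1}<u\leq b_1$, a contradiction.
\end{proof}

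\begin{lemma}\label{lem:cut}
Let $k\geq2$, let $S$ be a down-set of $P\in\mc P(k,w)$, and let $T:=P-S$.
\begin{enumerate}[{\rm(i)}]
\item If neither $a\in S$ nor $b\in T$ is shallow, then $a<b$. In particular, every long element is shallow.
\item Each of $S$ and $T$ contains at most $(k-1)w$ shallow elements.
\item The sets $S$ and $T$ together contain at most $(k-1)w$ long elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a chain of size $k$ in $S$ with least element $a$, and a chain of size $k$ in $T$ with greatest element $b$. Some element of the first is comparable with some element of the second. Since $S$ is a down-set, the former is the smaller one, and so $a<b$.

Part (ii) holds because the elements of $S$ of any given depth form an antichain, and the same is true in $T$.

By Dilworth's theorem~\cite{D50}, $P$ is the union of $w$ chains. For (iii) it is thus enough to show that every non-empty chain $\Lambda$ of long elements has size at most $k-1$. By symmetry we may assume that $\Lambda$ meets $T$, so that its greatest element $b$ is in $T$. Since $b$ is long, there is a chain $z_1<\dots<z_{2k-1}$ in $S$ such that $z_1$ is incomparable with $b$. We show that $\Lambda$ is incomparable with the chain $\{z_1,\dots,z_k\}$, which gives $|\Lambda|\leq k-1$.

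Let $x\in\Lambda$ and $i\in[k]$. If $z_i\leq x$ then $z_1\leq b$, which is false. Suppose that $x<z_i$. Then $x\in S$. Since $x$ is long, it is incomparable with some $b'\in T$ that is not shallow. The element $z_i$ has depth at least $2k-i\geq k$, so $z_i<b'$ by (i). Thus $x<b'$, a contradiction.
\end{proof}

\subsection{Proof of upper bound}

Suppose that every element $x$ receives an integer {\DEF rank} $\rho(x)$ on arrival. We build a linear order $L_\rho$ on-line as follows. When $x$ arrives, call an earlier element $z$ a {\DEF stop} for $x$ if
\begin{itemize}
\item in the current order, $z$ comes after every element that is below $x$ in $P$, and
\item $x<z$ in $P$, or $\rho(x)<\rho(z)$.
\end{itemize}
Insert $x$ immediately before the first stop, or at the end if there is no stop.

By induction, $L_\rho$ is always a linear extension. Indeed, $x$ is placed after all elements below it. By transitivity, every element above $x$ is a stop, so $x$ is placed before all of them.

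\begin{lemma}\label{lem:scan}
Let $P$ be the poset presented so far, and let $S$ be a down-set of $P$. Suppose that $\rho(a)<\rho(b)$ whenever $a\in S$ and $b\in P-S$ are incomparable. Then $S$ is an initial segment of $L_\rho$.
\end{lemma}

\begin{proof}
Let $T:=P-S$. We show that after every round, the elements of $S$ that have arrived precede the elements of $T$ that have arrived. Assume that this holds just before $x$ arrives.

Say $x\in S$, and consider an earlier element $b\in T$. All elements below $x$ are in $S$, so they precede $b$. Either $x<b$, or $x$ and $b$ are incomparable and $\rho(x)<\rho(b)$. Hence $b$ is a stop, and $x$ is placed before $b$.

Say $x\in T$, and consider an earlier element $a\in S$ that comes after all elements below $x$. Then $a$ is not below $x$. It is not above $x$ either, because $S$ is a down-set. Hence $\rho(a)<\rho(x)$, and $a$ is not a stop. Thus all stops are in $T$, and $x$ is placed after all earlier elements of $S$.
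\end{proof}

\begin{theorem}\label{thm:upper}
For $k\geq3$ and $w\geq1$, with $m:=m(k,w)$,
\[
d(k,w)\leq\Big(\frac{52^2\,m^3}{w^2}\Big)^{(k-1)w}.
\]
\end{theorem}

\begin{proof}
Partition the poset on-line into chains $C_1,\dots,C_m$. When $x$ is added to $C_i$, look at the $3k$ nearest elements of $C_i$ below $x$ and the $3k$ nearest ones above $x$, taking all those on one side if there are fewer. Give $x$ a label $s\in[6k+1]$ that none of these elements has. The pair $(i,s)$ is the {\DEF type} of $x$. Since elements are never removed, the following holds at all times.
\begin{equation}\label{eq:sep}
\parbox{0.8\textwidth}{If two distinct elements of $C_i$ have the same type, then at least $3k$ elements of $C_i$ lie strictly between them.}
\end{equation}

Let $q:=(k-1)w$, and let $N:=(6k+1)m$ be the number of possible types. Let $\mc R$ be the set of functions $\rho$ from types to $\{-m-1,\dots,m+1\}$ such that at most $2q$ types have $\rho\neq0$ and at most $q$ types have $|\rho|\geq2$. Each $\rho\in\mc R$ gives a rank to every element through its type. The algorithm maintains $L_\rho$ for every $\rho\in\mc R$.

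To specify a member of $\mc R$, first choose its support. For each type in the support, choose its sign and whether $|\rho|\geq2$. Finally choose at most $q$ absolute values from $\{2,\dots,m+1\}$. Since $m\geq w$, we have $2q\leq N$, and so there are at most $(eN/2q)^{2q}$ possible supports. Moreover $N/q\leq 19m/(2w)$ because $k\geq3$. Hence
\[
|\mc R|\leq\Big(\frac{eN}{2q}\Big)^{2q}4^{2q}\,m^q\leq\Big(\frac{52m}{w}\Big)^{2q}m^q,
\]
which is the required bound.

Let $P$ be the poset presented up to some round. We prove that every down-set $S$ of $P$ is an initial segment of $L_\rho$ for some $\rho\in\mc R$. This suffices: if $x$ and $y$ are incomparable, then the down-set $\{z:z\leq x\}$ contains $x$ but not $y$.

Fix $S$ and let $T:=P-S$. Call a type {\DEF upper} if some shallow element of $T$ has this type, and {\DEF lower} if some shallow element of $S$ has it. Note that every element of $S\cap C_i$ is below every element of $T\cap C_i$.

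\begin{claim}\label{claim:deep}
If $a\in S\cap C_i$ has an upper type, then at least $2k+2$ elements of $S\cap C_i$ are above $a$. If $b\in T\cap C_i$ has a lower type, then at least $2k+2$ elements of $T\cap C_i$ are below $b$. In particular, no type is both upper and lower.
\end{claim}

\begin{proof}
Let $u\in T\cap C_i$ be a shallow element of the same type as $a$. By~\eqref{eq:sep}, at least $3k$ elements of $C_i$ lie between $a$ and $u$. At most $k-2$ of them are in $T$, since $u$ is shallow. This proves the first statement, and the second is symmetric. The first statement implies that no shallow element of $S$ has an upper type.
\end{proof}

Define two directed graphs $D^+$ and $D^-$ on the vertex set $[m]$. The pair $(i,j)$ is an arc of $D^+$ if there are incomparable elements $a\in S\cap C_i$ and $b\in T\cap C_j$ that both have upper types. The arcs of $D^-$ are defined in the same way with lower types.

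\begin{claim}\label{claim:acyclic}
Both $D^+$ and $D^-$ are acyclic.
\end{claim}

\begin{proof}
Suppose that $i_1,\dots,i_p$ is a directed cycle in one of them, with indices taken modulo $p$. The arc $(i_t,i_{t+1})$ is witnessed by incomparable elements $a_t\in S\cap C_{i_t}$ and $b_{t+1}\in T\cap C_{i_{t+1}}$. Apply Claim~\ref{claim:deep} to $a_t$ if the cycle is in $D^+$, and to $b_t$ if it is in $D^-$. In both cases, at least $2k+2$ elements of $C_{i_t}$ lie between $a_t$ and $b_t$. By Lemma~\ref{lem:cycle}, $a_t\leq b_{t+1}$ for some $t$, a contradiction.
\end{proof}

By Claim~\ref{claim:acyclic}, there are permutations $\sigma^+$ and $\sigma^-$ of $[m]$ such that $\sigma^+(i)<\sigma^+(j)$ for each arc $(i,j)$ of $D^+$, and $\sigma^-(i)>\sigma^-(j)$ for each arc $(i,j)$ of $D^-$. For a type $\tau=(i,s)$, let
\[
\rho(\tau):=\begin{cases}
1+\sigma^+(i)&\text{if $\tau$ is the type of a long element of $T$,}\\
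1&\text{if $\tau$ is any other upper type,}\\
-1-\sigma^-(i)&\text{if $\tau$ is the type of a long element of $S$,}\\
-1&\text{if $\tau$ is any other lower type,}\\
0&\text{otherwise.}
\end{cases}
\]
This is well defined, because long elements are shallow and no type is both upper and lower. Parts (ii) and (iii) of Lemma~\ref{lem:cut} show that $\rho\in\mc R$.

It remains to check the hypothesis of Lemma~\ref{lem:scan}. Let $a\in S\cap C_i$ and $b\in T\cap C_j$ be incomparable. By Lemma~\ref{lem:cut}(i), one of them is shallow.

Suppose that $b$ is shallow. Then $\rho(b)\geq1$, so we may assume that $\rho(a)\geq1$, that is, $a$ has an upper type. By Claim~\ref{claim:deep}, the depth of $a$ exceeds $2k-1$. Hence $b$ is long and $\rho(b)=1+\sigma^+(j)$. Also $(i,j)$ is an arc of $D^+$. Therefore $\rho(a)\leq1+\sigma^+(i)<\rho(b)$.

Suppose that $a$ is shallow. Then $\rho(a)\leq-1$, so we may assume that $b$ has a lower type. As before, $a$ is long and $(i,j)$ is an arc of $D^-$. Therefore $\rho(a)=-1-\sigma^-(i)<-1-\sigma^-(j)\leq\rho(b)$.

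By Lemma~\ref{lem:scan}, $S$ is an initial segment of $L_\rho$.
\end{proof}

Since $52^2\cdot16^3<2^{24}$, substituting~\eqref{eq:FF} and~\eqref{eq:BK} into Theorem~\ref{thm:upper} gives the two upper bounds stated in the introduction.

\begin{corollary}\label{cor:upper}
For all $k,w\geq3$,
\[
d(k,w)\leq\big(2^{24}k^3w\big)^{(k-1)w}\qquad\text{and}\qquad d(k,w)\leq w^{O(kw\log\log w)}.
\]
\end{corollary}

\subsection{Proof of lower bound}

Both of our adversaries finish with the same two moves. Given a down-set $S$ of a poset $P$, let $P^S$ be obtained from $P$ by adding two incomparable elements $y$ and $c$. The element $y$ is above all of $S$ and incomparable with all of $P-S$. The element $c$ is below all of $P-S$ and incomparable with all of $S$. Since $S$ is a down-set, $P^S$ is a poset.

\begin{lemma}\label{lem:close}
Every realizer of $P^S$ contains a linear extension in which all elements of $S$ precede all elements of $P-S$.
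\end{lemma}

\begin{proof}
Take a linear extension in which $y$ precedes $c$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $k\geq3$, $w\geq2$ and $r:=k-2$. For $i\in[w-1]$ and $j\in[r]$, let $n_{i,j}$ be non-negative integers such that $n_{i,1}+\dots+n_{i,r}\leq w-i$ for each $i$. Then the on-line dimension of the class of posets in $\mc P(k,w)$ of dimension at most $2$ is at least
\[
\prod_{i=1}^{w-1}\prod_{j=1}^r(n_{i,j}+1).
\]
\end{theorem}

\begin{proof}
Consider a successful algorithm that maintains $\ell$ linear extensions. Initially all of them are declared {\DEF alive}. The adversary plays one stage for each pair $(i,j)\in[w-1]\times[r]$, in lexicographic order. In stage $(i,j)$ it presents an antichain $X_{i,j}$ of size $n_{i,j}+1$, selects an element $b_{i,j}\in X_{i,j}$, and sets $Y_{i,j}:=X_{i,j}-\{b_{i,j}\}$. Write
\[
Y_i:=Y_{i,1}\cup\dots\cup Y_{i,r}\qquad\text{and}\qquad B_i:=\{b_{i,1},\dots,b_{i,r}\}.
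\]
Each element of $X_{i,j}$ is presented above all of $Y_1\cup\dots\cup Y_{i-1}$, below $b_{i,1},\dots,b_{i,j-1}$, and incomparable with all other earlier elements.

Once $X_{i,j}$ has been inserted, each alive extension has a last element among those of $X_{i,j}$. The adversary selects as $b_{i,j}$ an element that is last in as few alive extensions as possible, and only these extensions stay alive. This divides the number of alive extensions by at least $n_{i,j}+1$.

Let $P$ be the resulting poset and let $S:=Y_1\cup\dots\cup Y_{w-1}$. No selected element is below an element of $S$, so $S$ is a down-set. The adversary finishes by presenting the elements $y$ and $c$ of $P^S$. By Lemma~\ref{lem:close}, in some extension all of $S$ precedes all selected elements. That extension stayed alive in every stage. Hence $\ell\geq\prod_{i,j}(n_{i,j}+1)$.

We must verify that the presented relation is a poset of dimension at most $2$ in $\mc P(k,w)$. It is enough to check this at the end of the game.

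Fix a linear order on each $Y_{i,j}$, and write $\overline{Y}_{i,j}$ for its reverse. List $Y_i$ in the order $Y_{i,1},\dots,Y_{i,r}$, list $B_i$ in the order $b_{i,r},\dots,b_{i,1}$, and let $Z_i$ be the sequence
\[
b_{i,r},\ \overline Y_{i,r},\ b_{i,r-1},\ \overline Y_{i,r-1},\ \dots,\ b_{i,1},\ \overline Y_{i,1}.
\]
Consider the two linear orders
\[
Y_1,\dots,Y_{w-1},\,y,\,c,\,B_{w-1},\dots,B_1
\qquad\text{and}\qquad
c,\,Z_1,\dots,Z_{w-1},\,y.
\]
An element $x$ precedes an element $x'$ in both of them exactly in the following cases:
\begin{itemize}
\item $x\in Y_i$ and $x'\in Y_{i'}\cup B_{i'}$ with $i<i'$;
\item $x\in X_{i,j}$ and $x'=b_{i,j'}$ with $j'<j$;
\item $x\in S$ and $x'=y$;
\item $x=c$ and $x'\in B_1\cup\dots\cup B_{w-1}$.
\end{itemize}
These are precisely the comparabilities presented by the adversary. So $P^S$ is a poset of dimension at most $2$.

Next we bound the width. The elements outside $S$ are covered by the $w$ chains $B_1\cup\{c\},B_2,\dots,B_{w-1},\{y\}$. So an antichain that avoids $S$ has size at most $w$. An antichain that meets $Y_i$ is contained in the union of $Y_i$ and the $i$ chains $B_1\cup\{c\},B_2,\dots,B_i$. Its size is therefore at most $(w-i)+i=w$.

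Finally, suppose that $A$ and $A'$ are incomparable chains of size $k$. A chain that avoids $S$ is contained in $\{y\}$ or in some $B_i\cup\{c\}$, and so has size at most $r+1<k$. Hence both $A$ and $A'$ meet $S$. Elements of $Y_i$ and $Y_{i'}$ are comparable for $i\neq i'$, so $(A\cup A')\cap S$ lies within a single $Y_i$. Since $Y_i$ is an antichain, $A$ has exactly one element in $S$. This element is incomparable with $c$, so $A-S$ is contained in $\{y\}$ or in some $B_{i'}$. Thus $|A|\leq r+1<k$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:lower}
For all $k\geq3$ and $w\geq2$,
\[
d(k,w)\geq\Big(\frac{w!}{(k-2)^{w-1}}\Big)^{k-2}\geq\Big(\frac{w}{ek}\Big)^{(k-2)w}.
\]
In particular, $d(3,w)\geq w!$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $n_{i,j}:=\lfloor(w-i)/r\rfloor$. Then $n_{i,j}+1\geq(w-i+1)/r$, which gives the first inequality. The second follows from $w!\geq(w/e)^w$.
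\end{proof}

\begin{corollary}\label{cor:twodim}
For $w\geq2$, the class of posets of width at most $w$ and dimension at most $2$ has on-line dimension at least $2^{\binom w2}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $k:=w+1$, taking $n_{i,j}:=1$ for $j\leq w-i$ and $n_{i,j}:=0$ otherwise.
\end{proof}

Corollary~\ref{cor:lower} gives nothing when $k\geq w$. That range is covered by a second adversary, which refines several chains in parallel.

\begin{theorem}\label{thm:parallel}
For all $k,w\geq3$,
\[
d(k,w)\geq\binom{w-1}{\lfloor(w-1)/2\rfloor}^{k-2}\geq2^{kw/12}.
\]
\end{theorem}

\begin{proof}
Let $h:=\lfloor(w-1)/2\rfloor$. The adversary maintains $w-1$ pairwise incomparable chains, initially empty, and a down-set $S$ of their union. All extensions are initially alive.

In each of $k-2$ stages, the adversary adds one element to each chain. It is placed above the elements of that chain that are in $S$, and below the remaining ones. The new elements form an antichain $X$ of size $w-1$. Each alive extension determines the set of its first $h$ elements of $X$. The adversary picks an $h$-element set $Z\subseteq X$ that arises in this way from as few alive extensions as possible, and only these extensions stay alive. It then adds $Z$ to $S$, which remains a down-set. Each stage divides the number of alive extensions by at least $\binom{w-1}{h}$.

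Let $P$ be the resulting poset. The adversary finishes by presenting the elements $y$ and $c$ of $P^S$. The extension given by Lemma~\ref{lem:close} stayed alive throughout, so there are at least $\binom{w-1}{h}^{k-2}$ extensions.

Chains of $P$ have size at most $k-2$, and no chain contains both $y$ and $c$. Hence $P^S$ has no chain of size $k$. Every element of $P$ is comparable with $y$ or with $c$, so an antichain containing both $y$ and $c$ has size $2$. Every other antichain has size at most $(w-1)+1$. Thus $P^S\in\mc P(k,w)$, which proves the first inequality. The second holds because $\binom{w-1}{h}\geq2^h$, $h\geq w/4$ and $k-2\geq k/3$.
\end{proof}

Corollaries~\ref{cor:upper} and~\ref{cor:lower} and Theorem~\ref{thm:parallel} together give all the bounds on $d(k,w)$ stated in the introduction.

\end{document}
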